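# Poincaré Duality and Quasi-Convexity for Fans: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract:** Barthel, Brasselet, Fieseler and Kaup characterized topologically the fans whose virtual equivariant intersection cohomology is a free module, and proved Poincaré duality for those fans. We obtain both results, in full generality, from one induction on the number of cones. The cellular complex of the minimal extension sheaf maps to an injective resolution of the polynomial ring, and this map acts as a fundamental class. The resulting cap product is a quasi-isomorphism for every pair of fans: the five lemma reduces the claim to a single cone, where Nakayama's lemma settles it. The proof uses no dual sheaf, derived category, decomposition theorem or Alexander duality.

**Table of Contents**

- Introduction
- 0\. Preliminaries
- 1\. Cellular Cohomology
- 2\. The Cap Product
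- 3\. Quasi-Convex Fans and Poincaré Duality
- References

## Introduction

For a complete rational fan, Stanley's generalized $h$-vector [S] lists the even intersection Betti numbers of the associated toric variety, and its symmetry expresses Poincaré duality. A non-rational fan has no toric variety. Barthel, Brasselet, Fieseler and Kaup [BBFK₁], and independently Bressler and Lunts [BreLu₁], found a substitute: the *minimal extension sheaf* $\mathcal E$ on a fan $\Delta$ in an $n$-dimensional real vector space. Its global sections $E_\Delta$ form a module over the ring $A$ of polynomial functions and take the place of equivariant intersection cohomology. The fan is called *quasi-convex* if that module is free.

The central results of [BBFK₁] are the following. (We quote the numbering of the e-print of February 2000.)

**Main Theorem** ([BBFK₁, 3.8, 3.9, 5.3]).

*i) A purely $n$-dimensional fan $\Delta$ is quasi-convex if and only if the augmented cellular complex of $(\Delta,\partial\Delta)$ with coefficients in $\mathcal E$ is exact, and also if and only if $|\partial\Delta|$ is a real homology manifold.*

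*ii) For a quasi-convex fan, an intersection product followed by an evaluation map,*
$$E_\Delta\times E_{(\Delta,\partial\Delta)}\longrightarrow E_{(\Delta,\partial\Delta)}\longrightarrow A[-2n],$$
*is a dual pairing of finitely generated free $A$-modules.*

Part ii) cannot be proved by removing one cone at a time, since quasi-convexity is lost on the way. We therefore lift the pairing to the level of cochains. There it yields isomorphisms
$$H^q(\Lambda,\Lambda';\mathcal E)\;\cong\;\operatorname{Ext}^q_A\bigl(E_{(\Lambda,\Lambda')},A[-2n]\bigr)\tag{$*$}$$
for *all* pairs of fans, and cones may be removed freely.

Section 1 describes the cellular complex. Section 2 contains the new argument: we construct a fundamental class and prove $(*)$, see Theorem 2.4. In section 3, we apply $(*)$ to the pairs $(\Delta,\emptyset)$ and $(\Delta,\partial\Delta)$. The case $q=0$ gives the pairing, and the case $q>0$ gives the freeness criterion. Theorems 3.1 and 3.2 contain the Main Theorem together with its supplements [BBFK₁, 3.10, 3.14, 3.15, 5.6]. We start from the axioms for $\mathcal E$ and quote only textbook algebra and topology.

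The earlier proofs known to us establish a freeness theorem first and then use it to prove duality. In [BBFK₁], freeness is characterized by means of support estimates, Tor computations and Alexander duality. Poincaré duality then takes a second induction, involving flattened boundary fans, stellar subdivisions and compatible evaluation maps on facets. Bressler and Lunts [BreLu₁, BreLu₂] develop Verdier duality in a derived category of sheaves on the fan, and show that it is an involution preserving pure sheaves. The direct approach [BBFK₂] avoids derived categories. It builds the dual of a pure sheaf from residue maps, checks that these are independent of a choice of flags, and proves purity and biduality, relying on the freeness results of [BBFK₁]. None of these steps occurs below, and freeness is a consequence of duality.

As an abstract isomorphism, $(*)$ can be extracted from the theory of Bressler and Lunts, see [BreLu₂, §3]. Our contribution is its direct proof and the deduction of the whole Main Theorem from it. Several ingredients are borrowed. The splitting in Lemma 1.2 is [BBFK₁, 3.6], and Corollary 1.3 is known from [BreLu₁, §3] and [BBFK₂, 2.2]; we prove both. Combining a cap product with the five lemma is the classical method for manifolds [Ha, §3.3]. Relating the cellular complex of a fan to a dualizing complex goes back to Ishida [Ish]. The local step imitates the usual proof that the minimal free resolution of a Gorenstein ring is self-dual [BrHe, §3.3].

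We prove duality for every choice of intersection product. Independence of that choice is a later theorem [BreLu₂, BBFK₂], resting on Karu's Hard Lefschetz theorem [Ka], and is not treated here.

## 0. Preliminaries

**0.A Cones and fans.** Let $V$ be a real vector space of dimension $n$, and $\Delta$ a fan of strictly convex polyhedral cones in $V$. We write $o$ for the zero cone, $V_\sigma$ for the span of a cone $\sigma$, and $\tau\preceq\sigma$ if $\tau$ is a face of $\sigma$. The faces of $\sigma$ form the fan $\langle\sigma\rangle$, also denoted $\sigma$, and the proper faces form $\partial\sigma$. The empty set counts as a subfan, so $\partial o=\emptyset$.

The fan $\Delta$ is *purely $n$-dimensional* if all its maximal cones have dimension $n$. Its *boundary fan* $\partial\Delta$ then consists of the $(n-1)$-cones lying in only one $n$-cone, together with their faces. The support $|\partial\Delta|$ is the topological boundary of $|\Delta|$.

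**0.B Graded modules.** We grade $A:=S(V^*)$ and its quotients $A_\sigma:=S(V_\sigma^*)$ so that linear forms have degree 2. All modules, including Hom and Ext, are graded. We put $\mathfrak m:=A^{>0}$ and $\overline M:=M/\mathfrak mM$.

Let $\omega:=A[-2n]$ be the free module with one generator in degree $2n$, and let $\omega_\sigma:=A_\sigma[-2\dim\sigma]$. We fix an injective resolution
$$0\longrightarrow\omega\longrightarrow I^0\xrightarrow{\ d\ }I^1\xrightarrow{\ d\ }\cdots$$
in the category of graded $A$-modules and set
$$D(M):=\operatorname{Hom}_A(M,I^\bullet).$$
The functor $D$ is exact, and $H^qD(M)=\operatorname{Ext}^q_A(M,\omega)$.

We use three standard facts about finitely generated modules, cf. [BrHe, §§1.3, 1.5, 3.1, 3.6]. Here $R$ denotes $A$ or $A_\sigma$.

**(B1)** *A homomorphism $\varphi\colon M\to N$ of degree zero is onto if $\overline\varphi$ is onto. If $N$ is $R$-free and $\overline\varphi$ is bijective, then $\varphi$ is bijective.* This is Nakayama's lemma.

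**(B2)** *$M$ is $R$-free if and only if $\operatorname{Ext}^i_R(M,R)=0$ for all $i>0$.* Indeed, if $M$ is not free, then the last map of its minimal free resolution has entries in $\mathfrak m$, so the transposed map is not onto.

**(B3)** *If $\sigma$ has codimension $c$, there are isomorphisms*
$$H^{c+i}D(M)\cong\operatorname{Ext}^i_{A_\sigma}(M,\omega_\sigma)\qquad(i\in\mathbf Z),$$
*natural in the $A_\sigma$-module $M$.* Indeed, $D(M)=\operatorname{Hom}_{A_\sigma}(M,D(A_\sigma))$. The complex $D(A_\sigma)$ consists of injective $A_\sigma$-modules, and by the Koszul resolution of $A_\sigma$, its only cohomology is $\omega_\sigma$ in position $c$.

**0.C Minimal extension sheaves.** A sheaf $\mathcal F$ on $\Delta$ consists of modules $F_\sigma$ and transitive restriction maps $F_\sigma\to F_\tau$ for $\tau\preceq\sigma$. Its sections over a subfan $\Lambda$ are the compatible families, and they form a module $F_\Lambda$. For subfans $\Lambda'\subset\Lambda$, we put $F_{(\Lambda,\Lambda')}:=\ker(F_\Lambda\to F_{\Lambda'})$.

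Throughout, $\mathcal E$ is a *minimal extension sheaf*, that is, a sheaf of graded $A$-modules with these properties:

- **(N)** $E_o\cong\mathbf R$, placed in degree 0.
- **(PF)** Each $E_\sigma$ is a free $A_\sigma$-module.
- **(LME)** For $\sigma\ne o$, restriction induces an isomorphism $\overline E_\sigma\to\overline E_{\partial\sigma}$.

By induction on $\dim\sigma$, the modules $E_{\partial\sigma}$ and $E_\sigma$ are finitely generated and vanish in negative degrees. The same then holds for every $E_\Lambda\subset\bigoplus_{\sigma\in\Lambda}E_\sigma$. In degree zero, (LME) reads $E^0_\sigma\cong E^0_{\partial\sigma}$, whence
$$E^0_\Delta\cong E_o\cong\mathbf R.\tag{0.C.1}$$

By (B1), each map $E_\sigma\to E_{\partial\sigma}$ is onto. Sections can thus be extended cone by cone, so $\mathcal E$ is *flabby*: all restrictions $E_\Lambda\to E_{\Lambda'}$ are onto. We set
$$K_\sigma:=E_{(\sigma,\partial\sigma)}.$$
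This module is non-zero, since it contains $hE_\sigma$, where $h\in A_\sigma$ is a product of equations for the facets of $\sigma$. For $\sigma\neq o$, (LME) gives
$$K_\sigma\subset\mathfrak mE_\sigma.\tag{0.C.2}$$
If $\sigma$ is a maximal cone of $\Lambda$, extension by zero gives an exact sequence
$$0\longrightarrow K_\sigma\longrightarrow E_\Lambda\longrightarrow E_{\Lambda\setminus\{\sigma\}}\longrightarrow0.\tag{0.C.3}$$
In particular, if $E_\Delta$ is free, then $\Delta$ is purely $n$-dimensional: a maximal cone $\sigma$ of smaller dimension would give the torsion submodule $K_\sigma\neq0$.

**0.D Transversal fans and links.** Let $\sigma\in\Delta$ have codimension $c$. For a subfan $\Lambda$, the images in $V/V_\sigma$ of the cones $\gamma\in\Lambda$ with $\gamma\succeq\sigma$ form the *transversal fan* $\Lambda_\sigma$. It is empty if $\sigma\notin\Lambda$. The *link* $L_\sigma$ is the intersection of $|\Delta_\sigma|$ with a unit sphere $S^{c-1}\subset V/V_\sigma$.

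Suppose that $\Delta$ is purely $n$-dimensional. Then $\Delta_\sigma$ is purely $c$-dimensional, with boundary fan $\partial\Delta_\sigma=(\partial\Delta)_\sigma$. For $\sigma\notin\partial\Delta$, the link is the whole sphere. For $\sigma\in\partial\Delta$, it is a proper subpolyhedron with boundary $\partial L_\sigma=|\partial\Delta_\sigma|\cap S^{c-1}$.

Homology has real coefficients, and $S^{-1}=\emptyset$ has $\tilde H_{-1}=\mathbf R$. The possibly empty set $|\partial\Delta|$ is a *real homology manifold* if it has the local homology of $\mathbf R^{n-1}$ at each point. Near a point in the relative interior of $\sigma\in\partial\Delta$, it is the product of $V_\sigma$ and the cone over $\partial L_\sigma$. So the condition means that
$$\tilde H_\bullet(\partial L_\sigma)\cong\tilde H_\bullet(S^{\operatorname{codim}\sigma-2})\quad\text{for all }\sigma\in\partial\Delta.\tag{0.D.1}$$

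## 1. Cellular Cohomology

In this section, we express the cellular cohomology of $\mathcal E$ in terms of links. Only flabbiness is used.

**1.1 The cellular complex.** We orient all spaces $V_\sigma$, using one orientation for all $n$-cones. For a facet $\tau$ of $\sigma$, the sign $\operatorname{or}^\sigma_\tau=\pm1$ compares the orientation of $V_\sigma$ with that of $V_\tau$ followed by an inward vector. For a sheaf $\mathcal F$ and a subfan $\Lambda$, put
$$C^q(\Lambda;\mathcal F):=\bigoplus_{\sigma\in\Lambda,\ \operatorname{codim}\sigma=q}F_\sigma,\qquad\delta x:=\sum_{\tau\text{ facet of }\sigma}\operatorname{or}^\sigma_\tau\,x|_\tau\quad(x\in F_\sigma).$$
For $\Lambda'\subset\Lambda$, put $C^\bullet(\Lambda,\Lambda';\mathcal F):=C^\bullet(\Lambda;\mathcal F)/C^\bullet(\Lambda';\mathcal F)$. We write $H^\bullet$ for the cohomology of these complexes.

If $\Delta$ is purely $n$-dimensional, restriction to the $n$-cones is an injection
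$$F_\Delta\longrightarrow H^0(\Delta,\partial\Delta;\mathcal F),$$
called the *augmentation*. We let $\tilde H^0(\Delta,\partial\Delta;\mathcal F)$ be its cokernel and set $\tilde H^q:=H^q$ for $q>0$. This is the cohomology of the augmented complex.

In a transversal fan, we orient $V_\gamma/V_\sigma$ so that the orientation of $V_\sigma$, followed by it, is that of $V_\gamma$. Passing to $\Delta_\sigma$ then preserves codimensions and signs. For the constant sheaf $\mathbf R$, the complex $C^\bullet(\Delta_\sigma;\mathbf R)$ is the augmented cellular chain complex of the link. With $c=\operatorname{codim}\sigma$, we thus have
$$H^q(\Delta_\sigma;\mathbf R)=\tilde H_{c-1-q}(L_\sigma),\qquad H^q(\Delta_\sigma,\partial\Delta_\sigma;\mathbf R)=H_{c-1-q}(L_\sigma,\partial L_\sigma),\tag{1.1.1}$$
the second formula for purely $n$-dimensional $\Delta$ and $\sigma\in\partial\Delta$.

**1.2 Lemma.** *For subfans $\Lambda'\subset\Lambda$, there are isomorphisms of graded vector spaces and of complexes of such,*
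$$E_\Lambda\cong\bigoplus_{\sigma\in\Lambda}K_\sigma,\qquad C^\bullet(\Lambda,\Lambda';\mathcal E)\cong\bigoplus_{\sigma\in\Lambda}C^\bullet(\Lambda_\sigma,\Lambda'_\sigma;\mathbf R)\otimes K_\sigma,$$
*compatible with restrictions of sections and with augmentations.*

*Proof:* The cones not having $\sigma$ as a face form a subfan. An element of $K_\sigma$ glues with the zero section on that subfan, and the result extends to $\Delta$. Doing this for a homogeneous basis, we get a linear map $s_\sigma\colon K_\sigma\to E_\Delta$. Consider the maps
$$\bigoplus_{\sigma\in\Lambda}K_\sigma\longrightarrow E_\Lambda,\qquad(k_\sigma)\longmapsto\sum_\sigma s_\sigma(k_\sigma)|_\Lambda .$$
They turn projections onto partial sums into restrictions to subfans, because $s_\sigma(k)$ vanishes on every subfan not containing $\sigma$. They are bijective by (0.C.3) and induction on the number of cones.

In particular, $E_\gamma\cong\bigoplus_{\sigma\preceq\gamma}K_\sigma$. We insert this into the cellular complex and its augmentation and collect the terms belonging to each $\sigma$. ∎

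**1.3 Corollary.** *i) Let $\sigma\ne o$ have codimension $c$. Then $H^q(\partial\sigma;\mathcal E)=0$ for $q\ne c+1$, and the connecting homomorphism*
$$E_\sigma=H^c(\sigma,\partial\sigma;\mathcal E)\longrightarrow H^{c+1}(\partial\sigma;\mathcal E)$$
*is onto with kernel $K_\sigma$.*

*ii) If $\Delta$ is purely $n$-dimensional, restriction to the $n$-cones identifies $E_{(\Delta,\partial\Delta)}$ with $H^0(\Delta;\mathcal E)$.*

*Proof:* i) In the fan $\langle\sigma\rangle$, the link of each proper face is a closed cell. By 1.2 and (1.1.1), the only cohomology of $C^\bullet(\sigma;\mathcal E)$ is therefore $K_\sigma$ in position $c$. Now use the long exact sequence of $(\sigma,\partial\sigma)$.

ii) By (1.1.1), the space $H^0(\Delta_\sigma;\mathbf R)$ vanishes for $\sigma\in\partial\Delta$. Otherwise it is spanned by the fundamental cycle of the sphere. So both modules correspond to $\bigoplus_{\sigma\notin\partial\Delta}K_\sigma$. ∎

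## 2. The Cap Product

In this section, the fan $\Delta$ is arbitrary. We combine an intersection product and a fundamental class into a map of complexes, and show that it is a *quasi-isomorphism*, i.e., bijective on cohomology.

**2.1 Definition.** *An **intersection product** is a symmetric $A$-bilinear sheaf morphism $\mathcal E\times\mathcal E\to\mathcal E$ of degree zero that is non-zero on $E_o$.*

The products of [BBFK₁, 5.1] are of this kind. Existence is also immediate from the axioms. Start with the multiplication of $E_o\cong\mathbf R$. If the product is given on $\partial\sigma$, choose a homogeneous $A_\sigma$-basis $(e_i)$ of $E_\sigma$, and let $e_ie_j=e_je_i$ be any extension of $e_i|_{\partial\sigma}\cdot e_j|_{\partial\sigma}$ of the correct degree. From now on, an arbitrary intersection product is fixed.

**2.2 Lemma (Fundamental Class).** *There is an $A$-linear map of complexes*
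$$\varepsilon\colon C^\bullet(\Delta;\mathcal E)\longrightarrow I^\bullet$$
*of degree zero whose component $\varepsilon_o\colon E_o\to I^n$ represents a non-zero class in $H^nD(E_o)$.*

*Proof:* By (B3), we have $H^nD(E_o)\cong\mathbf R$, in degree zero. Let $\varepsilon_o$ be a cocycle of degree zero representing a generator.

Let $\sigma\neq o$ have codimension $c$, and suppose that $\varepsilon$ is defined on $C^\bullet(\partial\sigma;\mathcal E)$. The map $\varepsilon\delta\colon E_\sigma\to I^{c+1}$ is a cocycle of $D(E_\sigma)$, since $d\varepsilon\delta=\varepsilon\delta\delta=0$. By (PF) and (B3), $H^{c+1}D(E_\sigma)=0$. Hence $\varepsilon\delta=d\varepsilon_\sigma$ for some $\varepsilon_\sigma\colon E_\sigma\to I^c$ of degree zero, which we take as the component of $\varepsilon$ on $E_\sigma$. ∎

**2.3 The cap product.** A cochain $x=(x_\sigma)\in C^\bullet(\Lambda;\mathcal E)$ and a section $y\in E_\Lambda$ have a product $xy:=(x_\sigma\cdot y|_\sigma)$, and $\delta(xy)=(\delta x)y$. The product is zero if $x$ belongs to $C^\bullet(\Lambda';\mathcal E)$ and $y$ vanishes on $\Lambda'$. We thus obtain an $A$-linear map of complexes of degree zero,
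$$\Phi_{\Lambda,\Lambda'}\colon C^\bullet(\Lambda,\Lambda';\mathcal E)\longrightarrow D(E_{(\Lambda,\Lambda')}),\qquad x\longmapsto\bigl(y\mapsto\varepsilon(xy)\bigr).$$
With $\Phi_\Lambda:=\Phi_{\Lambda,\emptyset}$, these maps form a commutative diagram
$$
\begin{array}{ccccccccc}
0&\to&C^\bullet(\Lambda';\mathcal E)&\to&C^\bullet(\Lambda;\mathcal E)&\to&C^\bullet(\Lambda,\Lambda';\mathcal E)&\to&0\\
&&\downarrow{\scriptstyle\Phi_{\Lambda'}}&&\downarrow{\scriptstyle\Phi_\Lambda}&&\downarrow{\scriptstyle\Phi_{\Lambda,\Lambda'}}\\
0&\to&D(E_{\Lambda'})&\to&D(E_\Lambda)&\to&D(E_{(\Lambda,\Lambda')})&\to&0.
\end{array}\tag{2.3.1}
$$
Both rows are exact, the lower one because $\mathcal E$ is flabby and $D$ is exact.

**2.4 Theorem (Duality for Pairs of Fans).** *For all subfans $\Lambda'\subset\Lambda$ of $\Delta$, the map $\Phi_{\Lambda,\Lambda'}$ induces isomorphisms*
$$H^q(\Lambda,\Lambda';\mathcal E)\;\cong\;\operatorname{Ext}^q_A(E_{(\Lambda,\Lambda')},\omega)\qquad(q\ge0).$$

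*Proof:* By the five lemma, if two vertical arrows in (2.3.1) are quasi-isomorphisms, then so is the third. It therefore suffices to treat $\Phi_\Lambda$. We use induction on the number of cones, the case $\Lambda=\emptyset$ being trivial.

Let $\sigma$ be a maximal cone of $\Lambda$, and put $\Lambda':=\Lambda\setminus\{\sigma\}$. The induction hypothesis applies to $\Phi_{\Lambda'}$ and to $\Phi_{\partial\sigma}$. By (0.C.3), we may identify $\Phi_{\Lambda,\Lambda'}$ with $\Phi_{\sigma,\partial\sigma}$. So the next lemma completes the proof. ∎

**2.4a Lemma.** *If $\Phi_{\partial\sigma}$ is a quasi-isomorphism, then so is $\Phi_{\sigma,\partial\sigma}$.*

*Proof:* For $\sigma=o$, both complexes have one-dimensional cohomology, in position $n$. A generator of $E_o$ is sent to a non-zero multiple of $\varepsilon_o$, and the claim follows from 2.2.

Let $\sigma\ne o$ have codimension $c$. For an $A_\sigma$-module $M$, we use (B3) to write
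$$\operatorname{Ext}^i(M):=\operatorname{Ext}^i_{A_\sigma}(M,\omega_\sigma)=H^{c+i}D(M),\qquad M^*:=\operatorname{Ext}^0(M).$$
Consider the exact sequence
$$0\longrightarrow K_\sigma\xrightarrow{\ \iota\ }E_\sigma\longrightarrow E_{\partial\sigma}\longrightarrow0.$$
The freeness of $E_\sigma$, the hypothesis, and 1.3 i) give in turn
$$\operatorname{Ext}^i(K_\sigma)\cong\operatorname{Ext}^{i+1}(E_{\partial\sigma})\cong H^{c+i+1}(\partial\sigma;\mathcal E)=0\qquad(i>0).$$
Hence $K_\sigma$ is a free $A_\sigma$-module by (B2). Moreover, both source and target of $\Phi_{\sigma,\partial\sigma}$ have cohomology only in position $c$.

It remains to show that the induced map $\varphi\colon E_\sigma\to K_\sigma^*$ is bijective. The long exact sequences of (2.3.1) contain the commutative diagram
$$
\begin{array}{ccccccc}
K_\sigma&\xrightarrow{\ \iota\ }&E_\sigma&\longrightarrow&H^{c+1}(\partial\sigma;\mathcal E)&\longrightarrow&0\\
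\downarrow&&\downarrow{\scriptstyle\varphi}&&\downarrow{\scriptstyle\cong}\\
E_\sigma^*&\xrightarrow{\ \iota^*\ }&K_\sigma^*&\longrightarrow&\operatorname{Ext}^1(E_{\partial\sigma})&\longrightarrow&0.
\end{array}
$$
The upper row is exact by 1.3 i), and the lower one because $\operatorname{Ext}^1(E_\sigma)=0$.

By (0.C.2), the map $\iota$ of free modules has a matrix with entries in $\mathfrak m$. So does its transpose $\iota^*$. Reducing the diagram modulo $\mathfrak m$ therefore turns both horizontal arrows of the right square into isomorphisms. Thus $\overline\varphi$ is bijective. Since $K_\sigma^*$ is free, $\varphi$ is bijective by (B1). ∎

**2.5 Remark.** For every fan, 2.4 and 1.2 give an isomorphism of graded vector spaces
$$\operatorname{Ext}^q_A(E_\Delta,\omega)\cong\bigoplus_{\sigma\in\Delta}\tilde H_{\operatorname{codim}\sigma-1-q}(L_\sigma)\otimes K_\sigma .$$
This is the analogue for $\mathcal E$ of Hochster's formula for Stanley–Reisner rings [BrHe, 5.3.8]. For the relation of that formula to Poincaré–Verdier duality, see [Ya].

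## 3. Quasi-Convex Fans and Poincaré Duality

We now deduce the two parts of the Main Theorem. Let $\Delta$ be purely $n$-dimensional, and write $M^\vee:=\operatorname{Hom}_A(M,\omega)$. By 1.3 ii), the fundamental class restricts to a homomorphism
$$\varepsilon\colon E_{(\Delta,\partial\Delta)}=H^0(\Delta;\mathcal E)\longrightarrow H^0(I^\bullet)=\omega .$$
The pairing $(x,y)\mapsto\varepsilon(xy)=\varepsilon(yx)$ on $E_\Delta\times E_{(\Delta,\partial\Delta)}$ defines two maps
$$\alpha\colon E_\Delta\longrightarrow E_{(\Delta,\partial\Delta)}^\vee,\qquad\beta\colon E_{(\Delta,\partial\Delta)}\longrightarrow E_\Delta^\vee .$$
It is called a *dual pairing* if both are bijective. By construction, $\beta$ is $H^0(\Phi_\Delta)$, and $\alpha$ is the augmentation followed by $H^0(\Phi_{\Delta,\partial\Delta})$. Theorem 2.4 thus says, with $q>0$:
$$\beta\text{ is bijective},\qquad\operatorname{Ext}^q_A(E_\Delta,\omega)\cong H^q(\Delta;\mathcal E);\tag{3.0.1}$$
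$$\ker\alpha=0,\quad\operatorname{coker}\alpha\cong\tilde H^0(\Delta,\partial\Delta;\mathcal E),\quad\operatorname{Ext}^q_A(E_{(\Delta,\partial\Delta)},\omega)\cong\tilde H^q(\Delta,\partial\Delta;\mathcal E).\tag{3.0.2}$$

**3.1 Theorem (Characterization of Quasi-Convex Fans).** *For a purely $n$-dimensional fan $\Delta$, these conditions are equivalent:*

- *(a) The $A$-module $E_\Delta$ is free.*
- *(b) $\tilde H^\bullet(\Delta,\partial\Delta;\mathcal E)=0$.*
- *(b′) $\tilde H^\bullet(\Delta_\sigma,\partial\Delta_\sigma;\mathbf R)=0$ for all $\sigma\in\Delta$.*
- *(c) $H^q(\Delta;\mathcal E)=0$ for all $q>0$.*
- *(c′) $\tilde H_\bullet(L_\sigma)=0$ for all $\sigma\in\partial\Delta$.*
- *(d) $|\partial\Delta|$ is a real homology manifold.*

*They hold in particular if $\Delta$ is complete, if $|\Delta|$ or $V\setminus|\Delta|$ is convex, or if $L_o$ is a closed topological $(n-1)$-cell.*

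*Proof:* "(b) ⇔ (b′)" and "(c) ⇔ (c′)" follow from Lemma 1.2, since no $K_\sigma$ is zero. For the second equivalence, use (1.1.1): the space $H^q(\Delta_\sigma;\mathbf R)$ vanishes automatically if $\sigma\notin\partial\Delta$ and $q>0$, or if $\sigma\in\partial\Delta$ and $q=0$.

"(a) ⇔ (c)" follows from (3.0.1) and (B2).

"(a) ⇒ (b)": If $E_\Delta$ is free, then so is $E_{(\Delta,\partial\Delta)}\cong E_\Delta^\vee$. The map $\alpha$ is then the transpose of the isomorphism $\beta$, so it is bijective. Now (3.0.2) gives (b).

"(b) ⇒ (a)": By (3.0.2) and (B2), the module $E_{(\Delta,\partial\Delta)}$ is free, and $\alpha$ identifies $E_\Delta$ with its dual.

So the first five conditions are equivalent. Condition (b′) is automatic for $\sigma\notin\partial\Delta$, where the link is a sphere. By (0.D.1) and Lemma 3.3 below, (d) is therefore equivalent to the conjunction of (b′) and (c′).

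In the special cases listed, $|\partial\Delta|$ is empty or homeomorphic to $\mathbf R^{n-1}$. ∎

As in [BBFK₁], an *evaluation map* is a non-zero homomorphism $E_{(\Delta,\partial\Delta)}\to A[-2n]$ of degree zero.

**3.2 Theorem (Poincaré Duality).** *A quasi-convex fan $\Delta$ has an evaluation map, unique up to a non-zero real factor. For every intersection product and every evaluation map, the composition*
$$E_\Delta\times E_{(\Delta,\partial\Delta)}\longrightarrow E_{(\Delta,\partial\Delta)}\longrightarrow A[-2n]$$
*is a dual pairing of finitely generated free $A$-modules. It induces dual pairings of vector spaces*
$$\overline E^{\,k}_\Delta\times\overline E^{\,2n-k}_{(\Delta,\partial\Delta)}\longrightarrow\mathbf R.$$

*Proof:* By 0.C, the fan is purely $n$-dimensional. In the proof of "(a) ⇒ (b)" we saw that both modules are free and that $\alpha$ and $\beta$ are bijective. So $\varepsilon(xy)$ is a dual pairing, and in particular $\varepsilon\neq0$.

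By means of $\alpha$ and (0.C.1), the degree zero part of $E_{(\Delta,\partial\Delta)}^\vee$ is isomorphic to $E^0_\Delta\cong\mathbf R$. Hence the evaluation maps are exactly the non-zero multiples of $\varepsilon$.

Finally, the matrix of the pairing with respect to homogeneous bases is invertible, and it stays so modulo $\mathfrak m$. ∎

It remains to supply the topological lemma used in 3.1.

**3.3 Lemma.** *Let $\sigma\in\partial\Delta$ have codimension $c$. Then $\partial L_\sigma$ has the reduced homology of $S^{c-2}$ if and only if both $\tilde H_\bullet(L_\sigma)$ and $\tilde H^\bullet(\Delta_\sigma,\partial\Delta_\sigma;\mathbf R)$ vanish.*

*Proof:* Write $L:=L_\sigma$ and $S:=S^{c-1}$, and let $L'$ be the closure of $S\setminus L$. The polyhedra $L$ and $L'$ cover $S$ and meet in $\partial L$, so excision gives $H_j(L,\partial L)\cong H_j(S,L')$. The natural map $\tilde H_j(L)\to H_j(L,\partial L)$ therefore factors through $\tilde H_j(L)\to\tilde H_j(S)$. The latter map is zero, because $L$ misses a point of $S$.

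The homology sequence of $(L,\partial L)$ thus breaks up into exact sequences
$$0\longrightarrow H_{j+1}(L,\partial L)\longrightarrow\tilde H_j(\partial L)\longrightarrow\tilde H_j(L)\longrightarrow0 .$$
The sum of the top-dimensional cells is a non-zero class $[L]\in H_{c-1}(L,\partial L)$. So $\partial L$ has the reduced homology of $S^{c-2}$ if and only if $\tilde H_\bullet(L)=0$ and $[L]$ spans $H_\bullet(L,\partial L)$. Under (1.1.1), the class $[L]$ spans the image of the augmentation. The last condition therefore means $\tilde H^\bullet(\Delta_\sigma,\partial\Delta_\sigma;\mathbf R)=0$. ∎
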